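\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\t}{\theta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle_3}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\re}{Re}
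\DeclareMathOperator{\Op}{Op}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Second-order operator estimates and exact convergence rates\\ for composites with highly anisotropic fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an $\ep$-periodic composite whose cylindrical fibres have transverse conductivity $\ep^2$ and an oscillating axial conductivity of order one. For smooth cross-sections, Cooper and Kamotski (arXiv:2611.18354) recently approximated its resolvent by that of the two-scale limit operator, with an operator-norm error of order $\ep$. We construct a corrected two-scale approximation whose error is of order $\ep^2$, both for the resolvent and for the reciprocals of all the spectral band functions. The cross-section need only have an extension property, which holds for Lipschitz domains and for fractal domains such as the Koch snowflake. The order $\ep^2$ is optimal among all approximations that factor through the two-scale resolvent by uniformly bounded operators. We also find the exact order of the error of the uncorrected approximation. For non-constant axial conductivity it is the area of the inner $\ep$-neighbourhood of the boundary of the cross-section. Thus the order-$\ep$ estimate is sharp, extends to Lipschitz fibres, and fails for the snowflake. For $C^2$ cross-sections the correction is explicit. It contains a surface conductivity, which shifts the band functions at order $\ep$.
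\end{abstract}

\section{Introduction}

The subject of this article is the behaviour, for small $\ep\in(0,1)$, of the solution operator $L_\ep^{-1}:f\mapsto u_\ep$ of the following problem: given $f\in L^2(\RR^3)$, find $u_\ep\in H^1(\RR^3)$ such that
\begin{equation}\label{p.strong}
\int_{\RR^3}A_\ep\big(\tfrac{\cdot}{\ep}\big)\nabla u_\ep\cdot\overline{\nabla\phi}+\int_{\RR^3}u_\ep\overline\phi=\int_{\RR^3}f\overline\phi,\qquad\forall\phi\in H^1(\RR^3).
\end{equation}
The matrix $A_\ep$ is periodic with cell $\square=\square'\times[-\frac12,\frac12)$, where $\square'=[-\frac12,\frac12)^2$. It describes fibres that conduct well along their axis and poorly across it, embedded in an isotropic background. For $y=(y',y_3)\in\square$,
\[
A_\ep=\operatorname{diag}(\alpha,\alpha,\hat a),\qquad \alpha(y')=\chi_1(y')+\ep^2\chi_0(y'),\qquad \hat a(y)=\chi_1(y')+a(y_3)\chi_0(y').
\]
Here $a$ is measurable and $1$-periodic with $0<\nu\le a\le\nu^{-1}$. The functions $\chi_0$ and $\chi_1$ are the indicators of the cross-section $B$ and of $Y:=\square'\setminus B$, and $B$ is a simply connected domain with $\overline B\subset(-\frac12,\frac12)^2$. The fibre is $F:=B\times[-\frac12,\frac12)$.

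We do not require $\partial B$ to be smooth. Elements of $H^1_0(B)$ are always extended by zero. For $\phi\in H^1(\square')$, let $E\phi$ be the unique function that is harmonic in $B$ and satisfies $\phi-E\phi\in H^1_0(B)$. Our standing assumption is that
\begin{equation}\label{E}
\|\nabla'E\phi\|_{L^2(B)}\le C_B\|\nabla'\phi\|_{L^2(Y)},\qquad\forall\phi\in H^1(\square'),
\end{equation}
where $\nabla'=(\partial_1,\partial_2)$. This holds for every quasidisc (Proposition \ref{prop.quasi}), and so for Lipschitz domains and for the Koch snowflake.

For constant $a$, the two-scale limit of this problem was found in \cite{ChSmZh}, and a complete expansion for smooth right-hand sides was given in \cite{ChAsy}. The work closest to ours is that of Cooper and Kamotski \cite{CoKa}, announced in \cite{CoKaPRE} and based on the scheme of \cite{CoKaSm}. It proves order-$\ep$ operator-norm estimates for non-constant $a$ and smooth $\partial B$. In uniformly elliptic homogenisation, operator estimates of order $\ep^2$ with a corrector are known, see \cite{BS,Pas}. For soft inclusions that degenerate in all directions, refined approximations by $\ep$-dependent operators have been obtained from Dirichlet-to-Neumann maps on a regular interface; see \cite{ChErKi} and, for an order-$\ep^2$ estimate, \cite{ChKiVeZu}. These results do not cover the partial degeneracy in \eqref{p.strong}.

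Our aim is to approximate $L_\ep^{-1}$ to order $\ep^2$, and to decide when the order-$\ep$ estimate of \cite{CoKa} holds and whether it is sharp. We use the rescaling $\Gamma_\ep f=\ep^{3/2}f(\ep\,\cdot)$ and the Gelfand transform
\[
Uf(\t,y)=(2\pi)^{-3/2}\sum_{n\in\mathbb Z^3}f(y+n)e^{-\ii\t\cdot(y+n)},\qquad \t\in\square^*:=[-\pi,\pi)^3 .
\]
The unitary map $U\Gamma_\ep$ turns $L_\ep$ into the direct integral of the operators $L_{\ep,\t}$ in $L^2(\square)$ generated by the forms
\[
A_{\ep,\t}[u]=\ep^{-2}\int_\square\alpha|D'u|^2+\ep^{-2}\int_\square\hat a|D_3u|^2+\int_\square|u|^2,\qquad u\in H^1_{per}(\square),
\]
where $D'=\nabla'+\ii\t'$, $D_3=\partial_3+\ii\t_3$ and $\t'=(\t_1,\t_2)$.

Two difficulties arise. The first is the boundary layer at the surface of the fibre. In \cite{CoKa} it solves a Dirichlet problem in $F$, and its flux is controlled by an $L^2$ bound on its normal derivative, which has no meaning on a rough boundary. We use instead the axial corrector of the matrix $A_\ep$ on the whole cell. It does not depend on $\t$ and leaves no flux on the interface. The second difficulty is that, at the accuracy we need, the layer interacts with the microscopic field in the fibre. The energy norm bounds this interaction only to order $\ep$, and we gain the missing power from the equation satisfied by the microscopic field. The passage from an energy error of order $\ep$ to an $L^2$ error of order $\ep^2$ is then a duality argument of a known type, cf.\ \cite{Pas}.

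To state the results, we recall the limit objects of \cite{CoKa}. Let $\cH\subset L^2(\square)$ consist of the functions that are independent of $y_3$ and constant on $Y$, and let $\cP:L^2(\square)\to\cH$ be the orthogonal projection. For $\xi\in\RR^3$, let $\cL_\xi$ be the operator in $\cH$ generated by
\[
A_\xi[c+z]=(A^{\rm h}\xi\cdot\xi)|c|^2+a^{\rm h}\xi_3^2\|c+z\|^2_{L^2(B)}+\|\nabla'z\|^2_{L^2(B)}+\|c+z\|^2_{L^2(\square)},\qquad c+z\in V:=\CC\dot+H^1_0(B).
\]
The homogenised coefficients $A^{\rm h}$, $a^{\rm h}$ are recalled in Section \ref{sec.cor}. Put $\cR_\xi:=\cP^*\cL_\xi^{-1}\cP$, and let $\cE_{\t'}$ be multiplication by $e^{\ii\t'\cdot y'}$. The main estimate of Cooper and Kamotski \cite[Theorem 7.3]{CoKa} is that, for smooth $\partial B$,
\begin{equation}\label{CK}
\mathsf e(\ep):=\sup_{\t\in\square^*}\big\|L_{\ep,\t}^{-1}-\cE_{\t'}^*\cR_{\t/\ep}\cE_{\t'}\big\|\le C\ep .
\end{equation}

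In Section \ref{sec.form} we modify $\cL_\xi$ in two ways. We add a number $\kappa_\ep\ge0$, the energy of the boundary layer, to the axial conductivity of the background, and we add a term of order $\ep$ to the interface condition. This gives an operator $\cM_{\ep,\xi}$ in $\cH$. Our main result, Theorem \ref{thm.main}, is that under \eqref{E} alone
\[
\big\|L_{\ep,\t}^{-1}-\cE_{\t'}^*\cT_{\ep,\t/\ep}\,\cM_{\ep,\t/\ep}^{-1}\,\cT_{\ep,\t/\ep}^*\cE_{\t'}\big\|\le C\ep^2,\qquad\t\in\square^*,\quad0<\ep<1,
\]
where $\cT_{\ep,\xi}$ is the embedding of $\cH$ plus a first-order corrector. Let $\lambda^{(k)}_\ep(\t)$, $\mu_\ep^{(k)}(\xi)$ and $\Lambda^{(k)}(\xi)$ be the eigenvalues of $L_{\ep,\t}$, $\cM_{\ep,\xi}$ and $\cL_\xi$, in non-decreasing order and counted with multiplicity. Theorem \ref{thm.bands} gives
\[
\bigg|\frac1{\lambda_\ep^{(k)}(\t)}-\frac1{\mu_\ep^{(k)}(\t/\ep)}\bigg|\le C\ep^2,\qquad k\in\NN,\quad\t\in\square^*.
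\]
For Lipschitz $B$, Theorem \ref{thm.add} attains the same accuracy for the resolvent by adding corrector terms to the $\ep$-independent operator $\cR_\xi$. Theorem \ref{thm.barrier} shows that no further terms of this kind can improve the order $\ep^2$.

These results determine the error in \eqref{CK}. Set
\[
d(y'):=\operatorname{dist}(y',Y),\qquad m(\ep):=\big|\{y'\in B: d(y')<\ep\}\big| .
\]
By Corollary \ref{cor.rate}, for small $\ep$,
\[
\mathsf e(\ep)\asymp m(\ep)\ \text{ if $a$ is non-constant},\qquad \mathsf e(\ep)\asymp\ep\ \text{ if $a$ is constant}.
\]
So \eqref{CK} holds, and is sharp, for all Lipschitz cross-sections. The Koch snowflake has $m(\ep)\asymp\ep^{2-\log4/\log3}$ (see e.g.\ \cite{LaPe}), and there \eqref{CK} fails for every non-constant $a$. If $\partial B$ is $C^2$, then $\kappa_\ep=\ep\sigma|\partial B|+O(\ep^2)$, where the surface conductivity $\sigma$ depends only on $a$ and is positive unless $a$ is constant. Theorem \ref{thm.shift} identifies the resulting shift of the band functions. The estimates for $L_\ep^{-1}$ in $L^2(\RR^3)$ are collected in Theorem \ref{thm.whole}.

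Throughout, $p\lesssim q$ and $p=O(q)$ mean $|p|\le Cq$ with $C$ depending only on $a$ and $B$, and $p\asymp q$ means $p\lesssim q\lesssim p$. We write $\|\cdot\|_S$ for the norm of $L^2(S)$. Without a subscript, $\|\cdot\|$ is the norm of $L^2(\square)$ or an operator norm, and $(\cdot,\cdot)$ is the inner product of $L^2(\square)$. The average of $u$ over $y_3$ is $\av u$.

\section{A priori estimates}

We first check \eqref{E} for the domains mentioned above. A Jordan domain $B$ is a quasidisc exactly when it admits a quasiconformal reflection, that is, a sense-reversing quasiconformal homeomorphism of the Riemann sphere which fixes $\partial B$ pointwise and exchanges its two sides \cite{Ah}. Composition with such a map changes Dirichlet integrals by at most a fixed factor. The following consequence is classical.

\begin{proposition}\label{prop.quasi}
If $B$ is a quasidisc, then \eqref{E} holds.
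\end{proposition}
\begin{proof}
By density, we may take $\phi$ smooth on the closed square. Fix $t<\frac12$ with $\overline B\subset(-t,t)^2$, and subtract from $\phi$ its mean over the frame $\square'\setminus[-t,t]^2$. Let $\psi$ be the product of $\phi$ and a fixed cut-off function that equals one on $[-t,t]^2$ and is supported in the open unit square. Poincar\'e's inequality on the frame gives $\|\nabla'\psi\|_{\RR^2\setminus B}\lesssim\|\nabla'\phi\|_Y$. If $\mathsf r$ is the reflection, then $\psi\circ\mathsf r\in H^1(B)\cap C(\overline B)$ equals $\phi$ on $\partial B$, so $\psi\circ\mathsf r-\phi\in H^1_0(B)$. By Dirichlet's principle, $\|\nabla'E\phi\|_B\le\|\nabla'(\psi\circ\mathsf r)\|_B\lesssim\|\nabla'\phi\|_Y$.
\end{proof}

Since $E\phi=\phi$ and $\nabla'E\phi=\nabla'\phi$ almost everywhere on $Y$, assumption \eqref{E} and Poincar\'e's inequality on $\square'$ give
\begin{equation}\label{EP}
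\Big\|E\phi-|Y|^{-1}\int_Y\phi\Big\|_{H^1(\square')}\lesssim\|\nabla'\phi\|_Y,\qquad\forall\phi\in H^1(\square').
\end{equation}
The next statement is a version of \cite[Proposition 2.1]{CoKa} under assumption \eqref{E}.

\begin{proposition}\label{prop.basic}
For all $u\in H^1_{per}(\square)$ and $\t\in\square^*$,
\[
|\t_3|\,\|u\|+|\t|\,\|u\|_{\square\setminus F}+\|\partial_3u\|+\|\sqrt\alpha\,\nabla'u\|\lesssim\ep\sqrt{A_{\ep,\t}[u]} .
\]
\end{proposition}
\begin{proof}
Expanding in Fourier series, we have $|\t_3|\|u\|\le\|D_3u\|$, and hence $\|\partial_3u\|\le2\|D_3u\|$. For $\phi\in H^1_{per}(\square')$, the function $\psi=e^{-\ii\t'\cdot y'}E(e^{\ii\t'\cdot y'}\phi)$ equals $\phi$ on $Y$, so it is periodic. Fourier series and \eqref{E} give
\[
|\t'|\|\phi\|_Y\le|\t'|\|\psi\|_{\square'}\le\|D'\psi\|_{\square'}\lesssim\|D'\phi\|_Y .
\]
Applying this for each $y_3$ yields $|\t'|\|u\|_{\square\setminus F}\lesssim\|\sqrt\alpha D'u\|$. Finally,
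$\|\sqrt\alpha\nabla'u\|\le\|\sqrt\alpha D'u\|+|\t'|\|u\|_{\square\setminus F}+\ep|\t'|\|u\|$.
\end{proof}

\section{Asymptotic analysis of correctors}\label{sec.cor}

\subsection{The cell problems}
All the correctors are real-valued. For $j=1,2$, let $N_j\in H^1_{per}(\square')$ be harmonic in $B$ and such that $X_j:=y_j+N_j$ satisfies
\begin{equation}\label{cellX}
\int_YX_j=0,\qquad\int_Y\nabla'X_j\cdot\nabla'\phi=0,\quad\forall\phi\in H^1_{per}(\square').
\end{equation}
It exists by \eqref{EP} and the Lax--Milgram lemma, applied to periodic functions that are harmonic in $B$, modulo constants. Write $N'=(N_1,N_2)$ and $X=(X_1,X_2)$. The homogenised coefficients are given by
\[
A^{\rm h}\xi\cdot\xi=\|\nabla'(\xi'\cdot X)\|_Y^2+|Y|\xi_3^2,\qquad a^{\rm h}=\av{a^{-1}}^{-1}.
\]
The matrix $A^{\rm h}$ is positive definite, because \eqref{E} gives $\|\nabla'(\xi'\cdot X)\|_Y\gtrsim\|\nabla'(\xi'\cdot X)\|_{\square'}\ge|\xi'|$.

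Let $N_3(y_3)$ be the periodic function of zero mean with $a(1+\partial_3N_3)=a^{\rm h}$. It is Lipschitz, and it vanishes identically exactly when $a$ is constant. We have
\begin{equation}\label{flux}
\hat a\,(1+\chi_0\partial_3N_3)=\hat a^{\rm h}:=\chi_1+a^{\rm h}\chi_0 ,
\end{equation}
and the right-hand side is independent of $y_3$.

Finally, let $\zeta_\ep\in H^1_{per}(\square)$ be the solution of $\operatorname{div}A_\ep(e_3+\nabla\zeta_\ep)=0$ with zero mean, and let
\[
\eta_\ep:=\zeta_\ep-\chi_0N_3
\]
be its boundary-layer part. By \eqref{flux}, the equation for $\zeta_\ep$ reads
\begin{equation}\label{cellzeta}
\int_\square\alpha\nabla'\zeta_\ep\cdot\nabla'\phi+\int_\square\hat a\,\partial_3\eta_\ep\,\partial_3\phi=0,\qquad\forall\phi\in H^1_{per}(\square).
\end{equation}
Thus $\zeta_\ep$ minimises
\[
Q_\ep[\phi]:=\int_\square\alpha|\nabla'\phi|^2+\int_\square\hat a\,|\partial_3\phi-\chi_0\partial_3N_3|^2
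\]
over $H^1_{per}(\square)$. We define
\begin{equation}\label{kappa}
\kappa_\ep:=Q_\ep[\zeta_\ep]=\int_\square\alpha|\nabla'\zeta_\ep|^2+\int_\square\hat a|\partial_3\eta_\ep|^2 .
\end{equation}
Taking $\phi=\av{\zeta_\ep}$ in \eqref{cellzeta} shows that $\av{\zeta_\ep}=\av{\eta_\ep}=0$. Since $\kappa_\ep\le Q_\ep[0]\lesssim1$, Poincar\'e's inequality in $y_3$ gives
\begin{equation}\label{zetabd}
\|\sqrt\alpha\nabla'\zeta_\ep\|+\|\eta_\ep\|+\|\partial_3\eta_\ep\|\lesssim\sqrt{\kappa_\ep}\lesssim1,\qquad\|\zeta_\ep\|+\|\partial_3\zeta_\ep\|\lesssim1 .
\end{equation}

We shall twice use the functions $\psi:=\av{N_3\zeta_\ep}\in H^1_{per}(\square')$ and $\psi_0:=\psi-E\psi\in H^1_0(B)$. With $\gamma:=\av{N_3^2}$ one has $\psi-\gamma\chi_0=\av{N_3\eta_\ep}$. Hence \eqref{zetabd} gives $\|\sqrt\alpha\nabla'\psi\|+\|\psi-\gamma\chi_0\|\lesssim\sqrt{\kappa_\ep}$, and then \eqref{EP} gives
\begin{equation}\label{psibd}
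\|E\psi\|_{H^1(\square')}+\ep\|\nabla'\psi_0\|_B+\|\psi_0-\gamma\|_B\lesssim\sqrt{\kappa_\ep}.
\end{equation}

The following result controls the interaction between the layer and a field in the fibre.

\begin{proposition}\label{prop.inter}
For $z\in H^1_0(B)$ and $\t\in\square^*$, set
\[
\ell(z):=\int_FN_3\,e^{-\ii\t'\cdot y'}\,\nabla'z\cdot\nabla'\zeta_\ep .
\]
Then
\begin{align}
\Big|\int_FaN_3\,\partial_3\eta_\ep\,z\Big|&\lesssim\ep\|\nabla'z\|;\label{int1}\\
|\ell(z)|&\lesssim\ep^{-1}\|\nabla'z\|;\label{int2}\\
|\ell(z)|&\lesssim\|\nabla'z\|+\|\Delta'z\|_B,\qquad\text{if }\Delta'z\in L^2(B).\label{int3}
\end{align}
\end{proposition}
\begin{proof}
By \eqref{zetabd}, $\|\nabla'\zeta_\ep\|_F\lesssim\ep^{-1}$, which gives \eqref{int2}. As $N_3$ has zero mean, it has a periodic primitive $\Psi$. Taking $\phi=\Psi z$ in \eqref{cellzeta}, we find
\[
\int_FaN_3\,\partial_3\eta_\ep\,z=-\ep^2\int_F\Psi\,\nabla'\zeta_\ep\cdot\nabla'z ,
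\]
and \eqref{int1} follows. For \eqref{int3}, we integrate in $y_3$, write $\psi=E\psi+\psi_0$, and integrate by parts in the term containing $\psi_0\in H^1_0(B)$:
\[
\ell(z)=\int_Be^{-\ii\t'\cdot y'}\nabla'z\cdot\nabla'E\psi-\int_Be^{-\ii\t'\cdot y'}\big(\Delta'z-\ii\t'\cdot\nabla'z\big)\psi_0 .
\]
By \eqref{psibd}, $\|\nabla'E\psi\|_B+\|\psi_0\|_B\lesssim1$.
\end{proof}

\subsection{Asymptotics of $\kappa_\ep$}
The two results of this subsection are not needed for Theorem \ref{thm.main}, but they determine the size and form of the correction. The use of Hardy's inequality in the first is familiar from estimates of heat content, cf.\ \cite{vdB}. We use it in Ancona's form \cite{An}: for every bounded simply connected planar domain $B$,
\begin{equation}\label{hardy}
\|z/d\|_B\le4\|\nabla'z\|_B,\qquad\forall z\in H^1_0(B).
\end{equation}

\begin{proposition}\label{prop.kappa}
If $a$ is constant, then $\kappa_\ep=0$. Otherwise $\kappa_\ep\asymp m(\ep)\gtrsim\ep$. In both cases $\kappa_\ep\to0$ as $\ep\to0$, and $\kappa_\ep\lesssim\ep$ if $B$ is Lipschitz.
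\end{proposition}
\begin{proof}
The trial function $\phi=\min(1,d/\ep)N_3$ gives
\[
\kappa_\ep\le Q_\ep[\phi]\le m(\ep)\,\av{N_3^2+a|\partial_3N_3|^2}.
\]
Here $m(\ep)\to0$ because $B$ is open, and $m(\ep)\lesssim\ep$ if $B$ is Lipschitz. If $a$ is non-constant then $\gamma>0$, and \eqref{hardy} and \eqref{psibd} give
\[
\gamma\sqrt{m(\ep)}\le\|\psi_0-\gamma\|_B+\ep\|\psi_0/d\|_B\lesssim\sqrt{\kappa_\ep}.
\]
Lastly, $B$ contains an open square of some side $t$, with sides parallel to the axes. Each horizontal line through this square contains an interval of $B$ of length at least $t$ with end points on $\partial B$. So $m(\ep)\ge t\min(\ep,t)$.
\end{proof}

Let $T=-\partial_3a\partial_3$, acting on periodic functions of $y_3$ with zero mean. Let $\varphi_n$ be a real orthonormal basis of eigenfunctions, with $T\varphi_n=\omega_n^2\varphi_n$ and $0<\omega_1\le\omega_2\le\dots$. Write $N_3=\sum_n\beta_n\varphi_n$, so that $\sum_n\omega_n^2\beta_n^2=\av{a|\partial_3N_3|^2}<\infty$. Define
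\begin{equation}\label{sigma}
\sigma:=\av{N_3\,T^{1/2}N_3}=\sum_n\omega_n\beta_n^2,\qquad\zeta_\ep^0:=\chi_0\sum_n\beta_n\big(1-e^{-\omega_nd/\ep}\big)\varphi_n .
\end{equation}

\begin{proposition}\label{prop.smooth}
If $\partial B$ is $C^2$, with length $|\partial B|$, then
\[
\big|\kappa_\ep-\ep\sigma|\partial B|\big|\lesssim\ep^2,\qquad\|\zeta_\ep-\zeta_\ep^0\|\lesssim\ep .
\]
\end{proposition}
\begin{proof}
Choose $\tilde d\in C^2(\overline B)$ that is positive in $B$ and equal to $d$ near $\partial B$. Then $|1-|\nabla'\tilde d|^2|\lesssim\tilde d$, and $\int_Be^{-\tilde d/t}\lesssim t$ for all $t>0$. For $b_n:=e^{-\omega_n\tilde d/\ep}$ we have
\[
q_n:=-\ep^2\Delta'b_n+\omega_n^2b_n=\big(\omega_n^2(1-|\nabla'\tilde d|^2)+\ep\omega_n\Delta'\tilde d\big)b_n ,
\]
so $|q_n|\lesssim\ep\omega_n(1+\omega_n\tilde d/\ep)b_n\le\ep\omega_n$. Green's formula gives
\begin{equation}\label{green}
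\int_B\big(\ep^2\nabla'b_n\cdot\nabla'v+\omega_n^2b_nv\big)=\ep\omega_n\int_{\partial B}v+\int_Bq_nv,\qquad\forall v\in H^1(B).
\end{equation}
For $v=b_n$, the right-hand side is $\ep\omega_n|\partial B|+O(\ep^2)$, uniformly in $n$. It follows that the series $\tilde\zeta:=\chi_0\sum_n\beta_n(1-b_n)\varphi_n$ converges in $H^1_{per}(\square)$, and that
\begin{equation}\label{Qtilde}
Q_\ep[\tilde\zeta]=\sum_n\beta_n^2\int_B\big(\ep^2|\nabla'b_n|^2+\omega_n^2b_n^2\big)=\ep\sigma|\partial B|+O(\ep^2).
\end{equation}

Set $\phi:=\tilde\zeta-\zeta_\ep$, $\phi_n:=\av{\phi\varphi_n}$ and $W:=\int_\square A_\ep\nabla\phi\cdot\nabla\phi$. Since $\av\phi=0$, we have $\|\phi\|\lesssim\sqrt W$. By \eqref{cellzeta} and \eqref{green},
\[
W=\int_\square\alpha\nabla'\tilde\zeta\cdot\nabla'\phi+\int_\square\hat a\,(\partial_3\tilde\zeta-\chi_0\partial_3N_3)\,\partial_3\phi=-\sum_n\beta_n\Big(\ep\omega_n\int_{\partial B}\phi_n+\int_Bq_n\phi_n\Big).
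\]
The Cauchy--Schwarz inequality and the trace theorem in $Y$ now give
\[
W\lesssim\ep\Big(\sum_n\big(\|\phi_n\|^2_{\partial B}+\|\phi_n\|_B^2\big)\Big)^{1/2}\lesssim\ep\big(\|\nabla'\phi\|_{\square\setminus F}+\|\phi\|\big)\lesssim\ep\sqrt W .
\]
Hence $W\lesssim\ep^2$ and $\|\phi\|\lesssim\ep$. By \eqref{cellzeta}, $Q_\ep[\tilde\zeta]=\kappa_\ep+W$, so \eqref{Qtilde} proves the first assertion. Wherever $d\ne\tilde d$, both are bounded below by a positive constant. So $\|\tilde\zeta-\zeta_\ep^0\|$ is exponentially small, which proves the second.
\end{proof}

\section{The corrected limit form}\label{sec.form}

For $\xi\in\RR^3$ and $h\in\cH$, with $c$ the value of $h$ on $Y$, define
\begin{equation}\label{XCT}
\cX_\xi h:=\ii c\,\chi_0\,\xi'\cdot X,\qquad\cC_{\ep,\xi}h:=\ii c\,\chi_1\,\xi'\cdot X+\ii\xi_3\big(\chi_0N_3h+c\,\eta_\ep\big),\qquad\cT_{\ep,\xi}h:=h+\ep\,\cC_{\ep,\xi}h .
\end{equation}
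The operator $\cX_\xi$ acts in $\cH$, and the other two map $\cH$ to $L^2(\square)$. Since $\int_YX=0$ and $\av{N_3}=\av{\eta_\ep}=0$, the range of $\cC_{\ep,\xi}$ is orthogonal to $\cH$.

Every $h\in\cH$ has a unique representation
\begin{equation}\label{comp}
h=c\,(1+\ii\ep\chi_0\,\xi'\cdot X)+z=(I+\ep\cX_\xi)(c+z),\qquad c\in\CC,\quad z\in L^2(B).
\end{equation}
We call $c$ and $z$ the components of $h$, and we denote those of $\tilde h$ by $\tilde c$ and $\tilde z$. On the dense subspace $V_{\ep,\xi}:=(I+\ep\cX_\xi)V$, where $z\in H^1_0(B)$, we introduce the closed form
\begin{equation}\label{Mform}
M_{\ep,\xi}[h]:=\big(A^{\rm h}\xi\cdot\xi+\kappa_\ep\xi_3^2\big)|c|^2+a^{\rm h}\xi_3^2\|h\|_B^2+\|\nabla'z\|^2+\|h\|^2 .
\end{equation}
Let $\cM_{\ep,\xi}$ be the self-adjoint operator in $\cH$ that it generates. Its inverse is compact. From \eqref{XCT} and \eqref{zetabd},
\begin{equation}\label{Cbd}
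\|\cC_{\ep,\xi}h\|\lesssim|\xi||c|+|\xi_3|\|h\|\quad(h\in\cH),\qquad\text{and hence}\qquad\|\cC_{\ep,\xi}\cM_{\ep,\xi}^{-1/2}\|\lesssim1 .
\end{equation}

From now on, unless stated otherwise, $\xi=\t/\ep$ with $\t\in\square^*$. We usually omit the subscripts $\ep,\t,\xi$; in particular $A$ stands for the form $A_{\ep,\t}$. Put $\rho:=1+|\xi|$, $\rho_3:=1+|\xi_3|$ and, following \cite{CoKa},
\[
\Phi(h):=\rho^2|c|+\rho_3^2\|z\|+\rho_3\|\nabla'z\| .
\]
Since $\ep\rho\lesssim1$, we have $\|h\|\asymp|c|+\|z\|$, $\|\cT\|\lesssim1$, and
\begin{equation}\label{Mequiv}
\ep\Phi(h)\lesssim\rho|c|+\rho_3\|z\|+\|\nabla'z\|\asymp\sqrt{M[h]},\qquad h\in V_{\ep,\xi}.
\end{equation}
The following estimates are analogous to \cite[Proposition 5.1]{CoKa}.

\begin{proposition}\label{prop.apriori}
Let $g\in\cH$ and $h=\cM^{-1}g$. Then
\begin{equation}\label{apM}
\Phi(h)+\|\Delta'z\|_B\lesssim\|g\| .
\end{equation}
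Moreover, for every $\xi\in\RR^3$, the function $c+z=\cL_\xi^{-1}g$ satisfies
\begin{equation}\label{apL}
\rho^2|c|+\rho_3^2\|z\|\lesssim\|g\| .
\end{equation}
\end{proposition}
\begin{proof}
We have $\rho_3^2\|h\|^2+\|\nabla'z\|^2\lesssim M[h]\le\|g\|\|h\|$. Therefore $\rho_3^2\|h\|+\rho_3\|\nabla'z\|\lesssim\|g\|$. In particular $g_1:=g-h-a^{\rm h}\xi_3^2\chi_0h$ satisfies $\|g_1\|\lesssim\|g\|$. The equation for $h$ is
\[
\big(A^{\rm h}\xi\cdot\xi+\kappa_\ep\xi_3^2\big)c\,\overline{\tilde c}+(\nabla'z,\nabla'\tilde z)=(g_1,\tilde h),\qquad\forall\tilde h\in V_{\ep,\xi}.
\]
The choice $\tilde c=1$, $\tilde z=0$ gives $|\xi|^2|c|\lesssim\|g\|$, and the choice $\tilde c=0$ gives $-\Delta'z=g_1$ in $B$. This proves \eqref{apM}. The same argument, with $X$ in \eqref{comp} and $\kappa_\ep$ in \eqref{Mform} replaced by zero, proves \eqref{apL}; no restriction on $\xi$ is then needed.
\end{proof}

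\section{Reduction to the corrected form}

This section contains the proof of the main result.

\begin{theorem}\label{thm.main}
Assume \eqref{E}. There is a constant $C$, depending only on $a$ and $B$, such that
\[
\big\|L_{\ep,\t}^{-1}-\cE_{\t'}^*\cT_{\ep,\t/\ep}\,\cM_{\ep,\t/\ep}^{-1}\,\cT_{\ep,\t/\ep}^*\cE_{\t'}\big\|_{L^2(\square)\to L^2(\square)}\le C\ep^2,\qquad\forall\t\in\square^*,\ 0<\ep<1 .
\]
\end{theorem}

The function $\cE^*\cT h$ need not lie in $H^1_{per}(\square)$, so we work with a nearby function that does. For $h\in\cH$ with components $c,z$, set
\begin{equation}\label{G}
Z:=e^{-\ii\t'\cdot y'}z,\qquad s:=c\,\zeta_\ep+N_3Z,\qquad r:=\ii c\,\t'\cdot N'+\ii\t_3s,\qquad\cG h:=c+Z+r .
\end{equation}
The operator $\cG:\cH\to L^2(\square)$ is uniformly bounded and maps $V_{\ep,\xi}$ into $H^1_{per}(\square)$. Friedrichs' inequality in $B$ gives $\|\nabla'Z\|\asymp\|\nabla'z\|$. We measure remainders in the norm
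\[
\tn w:=\|w\|+\|\partial_3w\|+\|\sqrt\alpha\,\nabla'w\|+\|\nabla'\av w\|,\qquad w\in H^1_{per}(\square).
\]
The theorem rests on three propositions, which are proved after it. The first adapts the decomposition used in \cite[Sections 2 and 3]{CoKa}.

\begin{proposition}\label{prop.split}
Every $u\in H^1_{per}(\square)$ can be written as $u=\cG h+w$, with $h\in V_{\ep,\xi}$ and
\[
\sqrt{M[h]}+\ep^{-1}\tn w\lesssim\sqrt{A[u]} .
\]
\end{proposition}

\begin{proposition}\label{prop.res}
For all $h\in V_{\ep,\xi}$ and $w\in H^1_{per}(\square)$,
\[
|A(\cG h,w)|\lesssim\Phi(h)\tn w .
\]
\end{proposition}

\begin{proposition}\label{prop.energy}
For all $h\in V_{\ep,\xi}$, with $\ell$ as in Proposition \ref{prop.inter},
\[
\big|A[\cG h]-M[h]-2\t_3^2\re\big(\overline c\,\ell(z)\big)\big|\lesssim\ep^2\Phi(h)^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The expression in Proposition \ref{prop.energy} is a Hermitian form in $h$, and $\Phi$ is a norm. By polarisation, \eqref{int2} and \eqref{Mequiv}, for all $h,\tilde h\in V_{\ep,\xi}$,
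\begin{equation}\label{polar}
\big|A(\cG h,\cG\tilde h)-M(h,\tilde h)\big|\lesssim\ep^2\Phi(h)\Phi(\tilde h)+\ep\xi_3^2\big(\|\nabla'z\||\tilde c|+|c|\|\nabla'\tilde z\|\big)\lesssim\ep\,\Phi(h)\sqrt{M[\tilde h]} .
\end{equation}

Let $f\in L^2(\square)$ with $\|f\|=1$, and set $u=L_{\ep,\t}^{-1}f$, $h=\cM^{-1}\cG^*f$ and $e=u-\cG h$. Then $M(h,\tilde h)=(f,\cG\tilde h)$ for all $\tilde h\in V_{\ep,\xi}$, and $\Phi(h)+\|\Delta'z\|_B\lesssim1$ by \eqref{apM}. Write $e=\cG\tilde h+w$ as in Proposition \ref{prop.split}. By \eqref{polar} and Proposition \ref{prop.res},
\[
A[e]=M(h,\tilde h)-A(\cG h,\cG\tilde h)+(f,w)-A(\cG h,w)\lesssim\ep\sqrt{M[\tilde h]}+\tn w\lesssim\ep\sqrt{A[e]} .
\]
Thus $A[e]\lesssim\ep^2$.

Next, $A[u]=(f,u)$ and $A(u,\cG h)=(f,\cG h)=M[h]$. Expanding $A[e]$ therefore gives
\[
(f,u-\cG h)=A[e]+M[h]-A[\cG h].
\]
We apply Proposition \ref{prop.energy} again, this time with \eqref{int3}:
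\[
\big|M[h]-A[\cG h]\big|\lesssim\ep^2\Phi(h)^2+\ep^2\xi_3^2|c|\big(\|\nabla'z\|+\|\Delta'z\|_B\big)\lesssim\ep^2 .
\]
So the quadratic form of the self-adjoint operator $L_{\ep,\t}^{-1}-\cG\cM^{-1}\cG^*$ is $O(\ep^2)$ on the unit sphere, and
\begin{equation}\label{Gest}
\|L_{\ep,\t}^{-1}-\cG\cM^{-1}\cG^*\|\lesssim\ep^2 .
\end{equation}

It remains to replace $\cG$ by $\cE^*\cT$. For any $h\in\cH$, definitions \eqref{XCT}, \eqref{comp} and \eqref{G} give
\[
\cE\cG h-\cT h=c\Big[\big(e^{\ii\t'\cdot y'}-1-\ii\t'\cdot y'\big)+\ii\big(e^{\ii\t'\cdot y'}-1\big)\big(\t'\cdot N'+\t_3\zeta_\ep\big)+\t_3\chi_0N_3\,\t'\cdot X\Big].
\]
The norm of the right-hand side is $O(|\t|^2|c|)$. By \eqref{apM}, $\|(\cG-\cE^*\cT)\cM^{-1}\|\lesssim\ep^2$, and the same bound holds for the adjoint. Since $\cG$ and $\cT$ are uniformly bounded, the theorem follows from \eqref{Gest}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.split}]
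We may assume $A[u]=1$. Let $c$ be the mean of $u$ over $\square\setminus F$, let $Z:=\av u-E\av u\in H^1_0(B)$, and put
\[
w_0:=u-c-Z=(u-\av u)+(E\av u-c).
\]
Poincar\'e's inequality in $y_3$, \eqref{EP} and Proposition \ref{prop.basic} give
\[
\tn{w_0}\lesssim\|\partial_3u\|+\|\sqrt\alpha\nabla'u\|\lesssim\ep .
\]
Proposition \ref{prop.basic} also gives $\rho|c|+\rho_3\|u\|+\|\nabla'u\|_F\lesssim1$. Hence $\|\nabla'Z\|\le\|\nabla'\av u\|_B\lesssim1$ and
\[
\rho_3\|Z\|\le\rho_3\big(\|u\|+|c|+\|w_0\|\big)\lesssim1 .
\]
Let $h$ have components $c$ and $z=e^{\ii\t'\cdot y'}Z$. Then $M[h]\lesssim1$ by \eqref{Mequiv}, and $u=\cG h+w$ with $w=w_0-r$. Finally, by \eqref{zetabd},
\[
\tn r\lesssim|\t||c|+|\t_3|\big(\|Z\|+\ep\|\nabla'Z\|\big)\lesssim\ep .\qedhere
\]
\end{proof}

For the other two proofs we record some identities. Write $\Phi=\Phi(h)$ and
\[
\cG h=p+\ii\t_3s,\qquad p:=c\,(1+\ii\t'\cdot N')+Z=c+Z+\av r .
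\]
The function $p$ is independent of $y_3$, and $\av s=0$. Direct differentiation gives $D'Z=e^{-\ii\t'\cdot y'}\nabla'z$ and
\begin{align}
D'p&=\ii c\,\nabla'(\t'\cdot X)-c\,(\t'\cdot N')\t'+D'Z,\label{Dp}\\
D's&=c\,\nabla'\zeta_\ep+\ii c\,\zeta_\ep\t'+N_3D'Z,\label{Ds}\\
D_3\cG h&=\ii\t_3\big[(c+Z)(1+\chi_0\partial_3N_3)+c\,\partial_3\eta_\ep+r\big].\label{D3}
\end{align}
Also $\|r\|\lesssim|\t||c|+|\t_3|\|z\|$. By the definition of $\Phi$,
\begin{equation}\label{weights}
(\ep+|\t|)^2|c|+(\ep+|\t_3|)^2\|z\|+\ep(\ep+|\t_3|)\|\nabla'z\|=\ep^2\Phi,\qquad|\t_3|\|r\|\lesssim\ep^2\Phi .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop.res}]
We have
\[
\ep^2A(\cG h,w)=\underbrace{\int_\square\alpha D'p\cdot\overline{D'w}}_{=:I_1}+\underbrace{\ii\t_3\int_\square\alpha D's\cdot\overline{D'w}}_{=:I_2}+\underbrace{\int_\square\hat aD_3\cG h\,\overline{D_3w}}_{=:I_3}+\ep^2(\cG h,w).
\]
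We must show that this is $O(\ep^2\Phi\tn w)$, which is clear for the last term.

\textbullet\ \textit{The term $I_1$.} Since $\alpha D'p$ is independent of $y_3$, we may replace $w$ by $\av w$, and $\|\av w\|_{H^1(\square')}\le\tn w$. On $Y$ we have $D'Z=0$, and the integral of $\nabla'(\t'\cdot X)\cdot\overline{\nabla'\av w}$ vanishes by \eqref{cellX}. Each remaining term on $Y$ contains at least two factors of $\t'$. On $B$ we have $\alpha=\ep^2$. Hence
\[
|I_1|\lesssim\big(|\t|^2|c|+\ep^2|c|+\ep^2\|\nabla'z\|\big)\tn w\lesssim\ep^2\Phi\tn w .
\]

\textbullet\ \textit{The terms $I_2$ and $I_3$.} By \eqref{Ds}, \eqref{zetabd} and the bound $\|\sqrt\alpha N_3D'Z\|\lesssim\ep\|\nabla'z\|$,
\[
I_2=\ii\t_3c\int_\square\alpha\nabla'\zeta_\ep\cdot\overline{\nabla'w}+O\Big(\big(|\t|^2|c|+\ep|\t_3|\|\nabla'z\|\big)\tn w\Big).
\]
By \eqref{D3} and \eqref{flux}, $\hat aD_3\cG h=\ii\t_3[\hat a^{\rm h}(c+Z)+\hat a(c\,\partial_3\eta_\ep+r)]$. The function $\hat a^{\rm h}(c+Z)$ is independent of $y_3$, so it is orthogonal to $\partial_3w$. Therefore
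\[
I_3=\ii\t_3c\int_\square\hat a\,\partial_3\eta_\ep\,\overline{\partial_3w}+O\Big(\big(\t_3^2|c|+\t_3^2\|z\|+|\t_3|\|r\|\big)\tn w\Big).
\]
The two integrals displayed cancel by \eqref{cellzeta}, and the remainders are $O(\ep^2\Phi\tn w)$ by \eqref{weights}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.energy}]
In this proof, $\approx$ denotes equality up to $O(\ep^2\Phi^2)$. Since $\av s=0$,
\[
A[\cG h]=\underbrace{\ep^{-2}\|D'p\|_Y^2+\|D'p\|_B^2}_{=:S_1}+\underbrace{\xi_3^2\int_\square\alpha|D's|^2}_{=:S_2}+\underbrace{\ep^{-2}\int_\square\hat a|D_3\cG h|^2}_{=:S_3}+\|p\|^2+\t_3^2\|s\|^2 .
\]
The last term is $O(\ep^2\xi_3^2(|c|+\|z\|)^2)$, so it is $\approx0$.

\textbullet\ \textit{The term $S_1$.} The first two terms in \eqref{Dp} are $c$ times an imaginary vector and $c$ times a real vector. So
\[
\ep^{-2}\|D'p\|_Y^2=|c|^2\|\nabla'(\xi'\cdot X)\|_Y^2+O(\ep^2|\xi|^4|c|^2).
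\]
Since $X$ is harmonic in $B$ and $z\in H^1_0(B)$,
\[
\int_BD'Z\cdot\nabla'(\t'\cdot X)=\int_B\big(e^{-\ii\t'\cdot y'}-1\big)\nabla'z\cdot\nabla'(\t'\cdot X)=O(|\t|^2\|\nabla'z\|).
\]
Hence $\|D'p\|_B^2=\|\nabla'z\|^2+O\big(|\t|^2|c|(|c|+\|\nabla'z\|)\big)$, and
\begin{equation}\label{S1}
S_1\approx|c|^2\|\nabla'(\xi'\cdot X)\|_Y^2+\|\nabla'z\|^2 .
\end{equation}

\textbullet\ \textit{The term $S_2$.} As $\zeta_\ep$ is real, the first two terms in \eqref{Ds} produce no cross term. The third is supported in $F$, where $\alpha=\ep^2$. So
\[
\int_\square\alpha|D's|^2=|c|^2\int_\square\alpha|\nabla'\zeta_\ep|^2+2\ep^2\re\big(\overline c\,\ell(z)\big)+O\big(|\t|^2|c|^2+\ep^2|c|\|\nabla'z\|+\ep^2\|\nabla'z\|^2\big).
\]
Multiplying by $\xi_3^2$ gives
\begin{equation}\label{S2}
S_2\approx\xi_3^2|c|^2\int_\square\alpha|\nabla'\zeta_\ep|^2+2\t_3^2\re\big(\overline c\,\ell(z)\big).
\end{equation}

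\textbullet\ \textit{The term $S_3$.} We expand the square of \eqref{D3}, using \eqref{flux} and $\av{\partial_3N_3}=\av{\partial_3\eta_\ep}=0$:
\begin{align*}
S_3&=\xi_3^2\Big[\int_\square\hat a^{\rm h}|c+Z|^2+2\re\int_\square\hat a^{\rm h}(c+Z)\overline{\av r}+\int_\square\hat a\,|c\,\partial_3\eta_\ep+r|^2\Big]\\
&=\xi_3^2\Big[\int_\square\hat a^{\rm h}|p|^2+|c|^2\int_\square\hat a|\partial_3\eta_\ep|^2+2\re\int_\square\hat a\,\partial_3\eta_\ep\,\overline c\,r+O(\|r\|^2)\Big].
\end{align*}
By \eqref{weights}, $\xi_3^2\|r\|^2\approx0$. Furthermore,
\[
\overline c\,r=\ii|c|^2(\t'\cdot N'+\t_3\zeta_\ep)+\ii\t_3\overline c\,N_3Z .
\]
The first summand is imaginary and does not contribute. By \eqref{int1}, applied to $Z$, the second contributes $O(\ep^2|\xi_3|^3|c|\|\nabla'z\|)\approx0$ to $S_3$. Thus
\begin{equation}\label{S3}
S_3\approx\xi_3^2\big(\|p\|_Y^2+a^{\rm h}\|p\|_B^2\big)+\xi_3^2|c|^2\int_\square\hat a|\partial_3\eta_\ep|^2 .
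\end{equation}

\textbullet\ \textit{Replacing $p$ by $h$.} Since $N'$ is real, $\|p\|_Y^2=|Y||c|^2+O(|\t|^2|c|^2)$. By \eqref{comp} and $X=y'+N'$, we have $\|e^{\ii\t'\cdot y'}p-h\|_B\lesssim|\t|^2|c|$. So $\|p\|_B^2=\|h\|_B^2+O\big(|\t|^2|c|(|c|+\|z\|)\big)$. As $|\t|^2|c|\le\ep^2\Phi$ and $\rho_3^2(|c|+\|z\|)\le\Phi$, we obtain
\begin{equation}\label{S4}
\rho_3^2\|p\|_Y^2\approx\rho_3^2|Y||c|^2,\qquad\rho_3^2\|p\|_B^2\approx\rho_3^2\|h\|_B^2 .
\end{equation}
The proposition follows from \eqref{S1}--\eqref{S4} and the definitions of $A^{\rm h}$, $\kappa_\ep$ and $M$.
\end{proof}

\section{Spectral analysis}

\subsection{Comparison to the uncorrected limit}
We now expand the approximation of Theorem \ref{thm.main} about $\cR_\xi$. For $\xi\in\RR^3$ and $f\in L^2(\square)$, write $\cR_\xi f=c+z\in V$ and define
\begin{equation}\label{KS}
\begin{aligned}
\cK_{\ep,\xi}f&:=\ii c\,\xi'\cdot X+\ii\xi_3\big(c\,\zeta_\ep+N_3z\big)-\ii c\,(1+a^{\rm h}\xi_3^2)\,\cR_\xi\big(\chi_0\,\xi'\cdot X\big),\\
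\cS_\xi&:=|Y|^{-1}\xi_3^2\,\cR_\xi\,\chi_1\,\cR_\xi .
\end{aligned}
\end{equation}
Note that $(\cS_\xi f,f)=\xi_3^2|c|^2$. Let $\cK^0_{\ep,\xi}$ be defined as $\cK_{\ep,\xi}$ is, with the explicit function $\zeta^0_\ep$ of \eqref{sigma} in place of $\zeta_\ep$. By \eqref{apL}, all three operators are bounded uniformly in $\ep$ and $\xi\in\RR^3$. We set
\[
\delta_\ep:=\ep+\kappa_\ep .
\]

\begin{theorem}\label{thm.add}
For all $\t\in\square^*$ and $0<\ep<1$, with $\xi=\t/\ep$,
\begin{equation}\label{add}
\big\|\cE_{\t'}L_{\ep,\t}^{-1}\cE_{\t'}^*-\cR_\xi-\ep\big(\cK_{\ep,\xi}+\cK_{\ep,\xi}^*\big)+\kappa_\ep\cS_\xi\big\|\lesssim\delta_\ep^2 .
\end{equation}
The right-hand side is $O(\ep^2)$ if $B$ is Lipschitz or $a$ is constant. If $\partial B$ is $C^2$, the estimate remains true with $\cK_{\ep,\xi}$ replaced by $\cK^0_{\ep,\xi}$ and $\kappa_\ep$ replaced by $\ep\sigma|\partial B|$.
\end{theorem}
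\begin{proof}
Put $b:=1+a^{\rm h}\xi_3^2$. Comparing \eqref{KS} with \eqref{XCT}, we see that
\[
\cK=\cC\cR+\cK_1,\qquad\cK_1:=(I-b\cR)\cX\cR .
\]
Let $g\in\cH$ with $\|g\|=1$. Set $v=\cL_\xi^{-1}g=c+z$, $h_0=v+\ep\cX v$ and $q=\cM^{-1}g-h_0$. For $\tilde h=\tilde v+\ep\cX\tilde v$, with $\tilde v=\tilde c+\tilde z\in V$, definition \eqref{Mform} gives
\[
M(h_0,\tilde h)=A_\xi(v,\tilde v)+\kappa_\ep\xi_3^2c\,\overline{\tilde c}+\ep b\,(\cX v,\tilde h)+\ep b\,(v,\cX\tilde v).
\]
Since $A_\xi(v,\tilde v)=(g,\tilde v)$, it follows that
\begin{equation}\label{qeq}
M(q,\tilde h)=\ep\,(g-bv,\cX\tilde v)-\ep b\,(\cX v,\tilde h)-\kappa_\ep\xi_3^2c\,\overline{\tilde c}.
\end{equation}
By \eqref{apL}, $\|g-bv\|+\rho_3\|\cX v\|+\xi_3^2|c|\lesssim1$. By \eqref{Mequiv}, $\|\cX\tilde v\|+\rho_3\|\tilde h\|+|\tilde c|\lesssim M[\tilde h]^{1/2}$. So the choice $\tilde h=q$ gives $M[q]\lesssim\delta_\ep^2$.

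Next, $(q,g)=M(q,\cM^{-1}g)=M[q]+M(q,h_0)$. Using \eqref{qeq} with $\tilde h=h_0$, we find
\[
(\cM^{-1}g,g)=(v,g)+2\ep\re(\cX v,g-bv)-\kappa_\ep\xi_3^2|c|^2-\ep^2b\|\cX v\|^2+M[q].
\]
Here $(\cX v,g-bv)=(\cK_1g,g)$, and the last two terms are $O(\delta_\ep^2)$. The operator in the next formula is self-adjoint and vanishes on $\cH^\perp$, so
\begin{equation}\label{diag}
\big\|\cP^*\cM^{-1}\cP-\cR-\ep(\cK_1+\cK_1^*)+\kappa_\ep\cS\big\|\lesssim\delta_\ep^2 .
\end{equation}
Also $\cM^{-1}g-v=q+\ep\cX v$, and $\cX v$ vanishes on $Y$. So \eqref{Cbd} gives
\begin{equation}\label{offdiag}
\|\cC(\cM^{-1}g-\cR g)\|\lesssim\sqrt{M[q]}+\ep|\xi_3|\|\cX v\|\lesssim\delta_\ep,\qquad\|\cC\cM^{-1}\cC^*\|\lesssim1 .
\end{equation}
Since
\[
\cT\cM^{-1}\cT^*=\cP^*\cM^{-1}\cP+\ep\,\cC\cM^{-1}\cP+\ep\,(\cC\cM^{-1}\cP)^*+\ep^2\cC\cM^{-1}\cC^*,
\]
estimate \eqref{add} follows from Theorem \ref{thm.main}, \eqref{diag} and \eqref{offdiag}. The remaining assertions follow from Propositions \ref{prop.kappa} and \ref{prop.smooth}, because $\|\cK-\cK^0\|\lesssim\|\zeta_\ep-\zeta^0_\ep\|$ by \eqref{apL}.
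\end{proof}

\begin{corollary}\label{cor.rate}
For all sufficiently small $\ep$, the error defined in \eqref{CK} satisfies $\mathsf e(\ep)\asymp\delta_\ep$. That is, $\mathsf e(\ep)\asymp m(\ep)$ if $a$ is non-constant, and $\mathsf e(\ep)\asymp\ep$ if $a$ is constant.
\end{corollary}
\begin{proof}
The upper bound is immediate from \eqref{add}. For the lower bound we apply \eqref{add} to the function $\chi_1\in\cH$. The value $c$ of $\cR_\xi\chi_1$ on $Y$ depends on $\xi$ but not on $\ep$. It is positive, because $|Y|c=(\cL_\xi^{-1}\chi_1,\chi_1)$.

First take $\xi=e_1$, that is, $\t=\ep e_1$. Then $\cS_\xi=0$ and $\cK^*\chi_1\in\cH$. The component of $\cK\chi_1$ orthogonal to $\cH$ is $\ii c\chi_1X_1$, which is non-zero because $A^{\rm h}$ is positive definite. Hence $\ep\lesssim\mathsf e(\ep)+\delta_\ep^2$.

Now take $\xi=e_3$. Then $\av{\cK\chi_1}=0$, so $(\cK\chi_1,\chi_1)=0$, while $(\cS_\xi\chi_1,\chi_1)=c^2$. Hence $\kappa_\ep\lesssim\mathsf e(\ep)+\delta_\ep^2$.

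Adding the two bounds gives $\delta_\ep\lesssim\mathsf e(\ep)+\delta_\ep^2$. By Proposition \ref{prop.kappa}, $\delta_\ep$ tends to zero and has the stated order.
\end{proof}

\subsection{Approximation of spectra}
We write $s_k(R)$ for the $k$-th largest singular value of a compact operator $R$. Recall that
\[
|s_k(R)-s_k(R')|\le\|R-R'\| .
\]

\begin{theorem}\label{thm.bands}
There is a constant $C$, depending only on $a$ and $B$, such that
\[
\bigg|\frac1{\lambda_\ep^{(k)}(\t)}-\frac1{\mu_\ep^{(k)}(\t/\ep)}\bigg|\le C\ep^2,\qquad\forall k\in\NN,\ \forall\t\in\square^*,\ 0<\ep<1 .
\]
\end{theorem}
\begin{proof}
Let $R=\cT\cM^{-1/2}$. By Theorem \ref{thm.main}, $1/\lambda_\ep^{(k)}(\t)=s_k(RR^*)+O(\ep^2)$, and $s_k(RR^*)=s_k(R^*R)$. The range of $\cC$ is orthogonal to $\cH$, so $\cT^*\cT=I+\ep^2\cC^*\cC$. Therefore, by \eqref{Cbd},
\[
\|R^*R-\cM^{-1}\|=\ep^2\|\cC\cM^{-1/2}\|^2\lesssim\ep^2 .\qedhere
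\]
\end{proof}

For a simple limit eigenvalue, the first correction comes from the boundary layer alone.

\begin{theorem}\label{thm.shift}
Fix $\xi\in\RR^3$ and $k\in\NN$ such that $\Lambda^{(k)}(\xi)$ is simple. Let $c_k$ be the value on $Y$ of a normalised eigenfunction. Then there is a constant $C_{k,\xi}$ such that, for all sufficiently small $\ep$,
\[
\big|\lambda_\ep^{(k)}(\ep\xi)-\Lambda^{(k)}(\xi)-\kappa_\ep\,\xi_3^2\,|c_k|^2\big|\le C_{k,\xi}\,\delta_\ep^2 .
\]
The eigenvalue $\Lambda^{(1)}(\xi)$ is always simple, and $c_1\ne0$.
\end{theorem}
\begin{proof}
Write $\Lambda=\Lambda^{(k)}(\xi)$. The operator $\cR_\xi$ commutes with complex conjugation, so we may take the eigenfunction $v$ to be real. Then $\cK v$ is imaginary by \eqref{KS}, and so $((\cK+\cK^*)v,v)=0$. Also $(\cS_\xi v,v)=\Lambda^{-2}\xi_3^2|c_k|^2$. By \eqref{add}, $\cE L_{\ep,\ep\xi}^{-1}\cE^*$ is a self-adjoint perturbation of the fixed operator $\cR_\xi$ of norm $O(\delta_\ep)$. First-order perturbation theory for the simple isolated eigenvalue $\Lambda^{-1}$ gives
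\[
\big|\lambda_\ep^{(k)}(\ep\xi)^{-1}-\Lambda^{-1}+\kappa_\ep\Lambda^{-2}\xi_3^2|c_k|^2\big|\le C_{k,\xi}\,\delta_\ep^2 .
\]
Taking reciprocals proves the first assertion.

Suppose that an eigenfunction $z$ for $\Lambda^{(1)}(\xi)$ vanishes on $Y$. It then minimises $\|\nabla'z\|/\|z\|$ over $H^1_0(B)$. So it is a multiple of the positive first Dirichlet eigenfunction of $B$, and $\Lambda^{(1)}(\xi)>1+a^{\rm h}\xi_3^2$. But testing the eigenvalue equation with the constant $1$ gives $(\Lambda^{(1)}(\xi)-1-a^{\rm h}\xi_3^2)\int_Bz=0$, a contradiction. Thus $c+z\mapsto c$ is injective on the first eigenspace, which proves the second assertion.
\end{proof}

In particular, if $\partial B$ is $C^2$, then $\lambda_\ep^{(k)}(\ep\xi)-\Lambda^{(k)}(\xi)$ equals $\ep\sigma|\partial B|\xi_3^2|c_k|^2$ up to an error of order $\ep^2$. So, for non-constant $a$, the order-$\ep$ band estimate \cite[Theorem 7.4]{CoKa} is sharp already for the first band, at every $\xi$ with $\xi_3\neq0$.

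\subsection{Optimality of the order $\ep^2$}
On the subspace $c=0$, which has codimension one, both $A_\xi$ and $M_{\ep,\xi}$ dominate the Dirichlet form of $B$. The $k$-th Dirichlet eigenvalue of $B$ is at least that of the unit square, which is $\gtrsim k$. The min-max principle therefore gives
\[
s_k(\cR_\xi)+s_k(\cM_{\ep,\xi}^{-1})\lesssim k^{-1},\qquad k\in\NN .
\]
A bound of this form is preserved under finite sums, and under multiplication on either side by uniformly bounded operators. So it holds for the approximations in Theorems \ref{thm.main} and \ref{thm.add}, and for any approximation obtained by adding a fixed number of further such terms. The next result shows that none of them is more accurate than $\ep^2$.

\begin{theorem}\label{thm.barrier}
For every $K>0$ there is $\gamma_K>0$ with the following property. If $R$ is a compact operator in $L^2(\square)$ with $s_k(R)\le K/k$ for all $k$, then
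\[
\|L_{\ep,\t}^{-1}-R\|\ge\sup_k\Big|\frac1{\lambda_\ep^{(k)}(\t)}-s_k(R)\Big|\ge\gamma_K\ep^2,\qquad\forall\t\in\square^*,\ 0<\ep<1 .
\]
\end{theorem}
\begin{proof}
Let $n\in\NN$ and $j=\lceil n^2\ep^{-2}\rceil$. Consider the products of the first $j$ Dirichlet eigenfunctions of a fixed square in $B$ with the functions $e^{2\pi\ii ly_3}$, $1\le l\le n$. They span a space of dimension $k=nj\ge n^3\ep^{-2}$. On this space $A_{\ep,\t}[u]\le C_0n^2\ep^{-2}\|u\|^2$, with $C_0$ depending only on $a$ and $B$. By the min-max principle,
\[
\frac1{\lambda_\ep^{(k)}(\t)}-s_k(R)\ge\ep^2\Big(\frac1{C_0n^2}-\frac K{n^3}\Big).
\]
It remains to fix $n\ge2C_0K$.
\end{proof}

\section{Comparison to the two-scale operator}

We finish by returning to problem \eqref{p.strong}. Let $\cF$ be the unitary Fourier transform in the first variable on $L^2(\RR^3\times\square)$, and let $\Gamma_\ep$ also act in that variable. Let $\chi$ denote extension by zero from $\square^*\times\square$ to $\RR^3\times\square$, and let $\cE$ act as $\cE_{\t'}$ for each $\t$. We use the isometry of \cite{CoKaSm,CoKa} (see also \cite{Well}),
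\[
J_\ep:=\Gamma_\ep^{-1}\cF^{-1}\chi\,\cE\,U\Gamma_\ep:L^2(\RR^3)\to L^2(\RR^3\times\square).
\]
For a bounded measurable family $S_\xi$ of operators in $L^2(\square)$, put $\Op(S):=\cF^{-1}\big(\int^\oplus_{\RR^3}S_\xi\,\mathrm d\xi\big)\cF$.

The two-scale limit operator $\mathbb L$ of \cite{ChSmZh,CoKa} acts in $L^2(\RR^3;\cH)$ and has Fourier fibres $\cL_\xi$. Thus $\Op(\cR)=P^*\mathbb L^{-1}P$, where $P$ applies $\cP$ in the cell variable. Likewise, the $\cM_{\ep,\xi}$ are the Fourier fibres of the corrected two-scale operator, whose form is
\[
\int_{\RR^3}\Big(A^{\rm h}\nabla_xu\cdot\overline{\nabla_xu}+\kappa_\ep|\partial_{x_3}u|^2+a^{\rm h}\|\partial_{x_3}h\|_B^2+\|\nabla_{y'}v\|_B^2+\|h\|^2\Big)\,\mathrm dx .
\]
Here
\[
h(x,y')=u(x)+\ep\chi_0(y')X(y')\cdot\nabla_{x'}u(x)+v(x,y'),\qquad v(x,\cdot)\in H^1_0(B).
\]
Define
\[
\mathbb B_\ep:=\Op\big(\cT_{\ep,\cdot}\,\cM_{\ep,\cdot}^{-1}\,\cT_{\ep,\cdot}^*\big),\qquad\mathbb K_\ep:=\Op(\cK_{\ep,\cdot}),\qquad\mathbb K^0_\ep:=\Op(\cK^0_{\ep,\cdot}),\qquad\mathbb S:=\Op(\cS).
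\]
The first of these is bounded by \eqref{Cbd}, which holds for all $\xi\in\RR^3$.

\begin{theorem}\label{thm.whole}
Assume \eqref{E}. The following estimates hold in the operator norm of $L^2(\RR^3)$.
\begin{enumerate}
\item[(i)] For all $0<\ep<1$,
\[
\|L_\ep^{-1}-J_\ep^*\mathbb B_\ep J_\ep\|\asymp\ep^2 .
\]
\item[(ii)] If $B$ is Lipschitz or $a$ is constant, then for all $0<\ep<1$,
\[
\big\|L_\ep^{-1}-J_\ep^*\big(P^*\mathbb L^{-1}P+\ep(\mathbb K_\ep+\mathbb K_\ep^*)-\kappa_\ep\mathbb S\big)J_\ep\big\|\asymp\ep^2 .
\]
If $\partial B$ is $C^2$, one may replace $\mathbb K_\ep$ by $\mathbb K^0_\ep$ and $\kappa_\ep$ by $\ep\sigma|\partial B|$.
\item[(iii)] For all sufficiently small $\ep$,
\[
\|L_\ep^{-1}-J_\ep^*P^*\mathbb L^{-1}PJ_\ep\|\asymp\begin{cases}m(\ep),&\text{if $a$ is non-constant},\\ \ep,&\text{if $a$ is constant}.\end{cases}
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\cF\Gamma_\ep=\Gamma_\ep^{-1}\cF$, the unitary map $U\Gamma_\ep$ turns $J_\ep^*\Op(S)J_\ep$ into the direct integral over $\square^*$ of $\cE_{\t'}^*S_{\t/\ep}\cE_{\t'}$. Therefore
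\[
\|L_\ep^{-1}-J_\ep^*\Op(S)J_\ep\|=\operatorname*{ess\,sup}_{\t\in\square^*}\|L_{\ep,\t}^{-1}-\cE_{\t'}^*S_{\t/\ep}\cE_{\t'}\| .
\]
The upper bounds in (i) and (ii) now follow from Theorems \ref{thm.main} and \ref{thm.add}, and the lower bounds from Theorem \ref{thm.barrier}. For (iii), note that the forms $A_{\ep,\t}$ and $A_{\t/\ep}$ are polynomial in $\t$ on fixed domains. So $L_{\ep,\t}^{-1}$ and $\cR_{\t/\ep}$ are norm-continuous in $\t$, as is $\cE_{\t'}$. For $S=\cR$ the essential supremum thus equals $\mathsf e(\ep)$, and Corollary \ref{cor.rate} applies.
\end{proof}

\begin{remark}
For non-constant $a$, and under \eqref{E}, part (iii) shows that the order-$\ep$ estimate of \cite[Theorem 8.1]{CoKa} holds if and only if $m(\ep)=O(\ep)$.
\end{remark}

\end{document}
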